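\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{The Coalgebraic Enrichment of Lax Limits in Higher Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\op}{^{\mathsf{op}}}
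\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\coalg}{\mathsf{CoAlg}}
\newcommand{\Cat}{\widehat{\mathsf{Cat}}}
\newcommand{\lmod}{\mathsf{LMod}^{\mathsf{lax}}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\colim}{\mathsf{colim}}
\renewcommand{\lim}{\mathsf{lim}}
\newcommand{\sweedler}{\triangleright}

\begin{document}

\begin{abstract}
We prove that the lax limit of a diagram of presentably monoidal $\infty$-categories and accessible lax monoidal functors is enriched, tensored and cotensored over its oplax limit, and likewise for module $\infty$-categories and suitable partially lax limits. This extends P\'eroux's enrichment of algebras in coalgebras beyond symmetric monoidal $\infty$-categories and beyond operads in spaces. We also prove his conjectured fundamental theorem of coalgebras for $\kappa$-small operads and uncountable $\kappa$, and show that in the stable setting no nonzero $\E_n$-coalgebra, $n\geq 1$, is compact.
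\end{abstract}

\maketitle

\section{Introduction}

Linear maps from a coalgebra $C$ to an algebra $B$ multiply by convolution. Algebra maps $A\to[C,B]$ are classified by the measuring coalgebra $\{A,B\}$ of \cite{sweedler}, and these coalgebras form an enrichment, see \cite{AJ} and \cite[5.2]{HLV}. P\'eroux \cite[3.19]{peroux} obtained this enrichment for algebras over an $\infty$-operad in a presentably symmetric monoidal $\infty$-category. For ordinary categories more is known. Separate arguments treat monoids in duoidal categories \cite{LV}, algebras of lax symmetric monoidal endofunctors \cite{NP,MNP}, monads in double categories \cite{cocat,AV}, and algebras over enriched operads \cite{LG}.

We show in Theorem \ref{thm: main} that the enrichment needs neither an operad nor a symmetry. It exists for diagrams of any small shape, in which monoidal $\infty$-categories $\cV_b$ act on $\infty$-categories $\cM_b$. The algebras form a partially lax limit of the $\cM_b$, and the coalgebras a partially oplax limit of the $\cV_b$. Along the lax directions, the functors of the diagram need only be accessible and lax monoidal. One special case is \cite[3.19]{peroux}. Others are $\E_n$-algebras in $\E_{n+1}$-monoidal $\infty$-categories, and higher categorical forms of the duoidal, endofunctor and double categorical results, the last two with no symmetry required. The enrichment is compatible with tensor products of algebras (Corollary \ref{cor: monoidal}), and a relative form applies to every operad enriched in a presentably symmetric monoidal $\infty$-category (Corollary \ref{cor: enriched operads}). As in \cite{HLV} and \cite{peroux}, the enrichment is derived from the action of coalgebras by convolution. We construct this action with the calculus of mates of \cite{HHLN}.

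Over a field, $\{A,B\}$ is the union of its finite dimensional subcoalgebras. It was conjectured in \cite[2.10]{peroux} that, for uncountable $\kappa$, coalgebras in a $\kappa$-compactly generated $\infty$-category are $\kappa$-compactly generated, with compactness detected on underlying objects. We prove this in Corollary \ref{cor: conjecture} for $\kappa$-small operads; it is false without a bound on the operad. For coalgebras over an ordinary ring, see \cite{positselski}. Uncountability is essential: by Theorem \ref{thm: no compact}, no nonzero $\E_n$-coalgebra is compact in the stable setting, even in the derived $\infty$-category of a field.

\section{Presentability and Compactness of Coalgebras}

This section defines the algebras and coalgebras of a diagram and determines their size. The main results are Corollary \ref{cor: conjecture} and Theorem \ref{thm: no compact}. Mapping spaces in an $\infty$-category $\cD$ are written $\cD(x,y)$.

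Fix an essentially small $\infty$-category $\cB$ with a set $E$ of morphisms, called \emph{marked}. Given a functor $\cF:\cB\to\Cat$ to large $\infty$-categories, we write $f_!:\cF_b\to\cF_c$ for its value on $f:b\to c$, and $\int\cF\to\cB\op$ for the Cartesian fibration it classifies. The functor $b\mapsto\cF_b\op$ is denoted $\cF\op$.

\begin{defi}
A \emph{coalgebra} of $\cF$ is a section of $\int\cF\to\cB\op$ that sends marked morphisms to Cartesian morphisms. These form an $\infty$-category $\coalg(\cF)$. The $\infty$-category of \emph{algebras} is $\alg(\cF)=\coalg(\cF\op)\op$.
\end{defi}

A coalgebra thus consists of objects $C_b$ in $\cF_b$ and coherent maps $C_c\to f_!C_b$, and an algebra has maps $f_!A_b\to A_c$. Both are invertible when $f$ is marked. These are the partially oplax and partially lax limits of $\cF$.

\begin{ex}\label{ex: operad}
Let $\cB=\cO^\otimes$ be an $\infty$-operad with its inert morphisms marked, and let $\cF$ classify an $\cO$-monoidal $\infty$-category $\cC$. We obtain $\alg_\cO(\cC)$ and $\coalg_\cO(\cC)$, as in \cite[2.1, 2.2]{peroux}.
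\end{ex}

For a simplicial set $T$ over $\cB$, let $\Gamma(T)$ be the $\infty$-category of all sections of $\int\cF$ over $T\op$. For an edge $f:b\to c$, an object of $\Gamma(f)$ is a pair $(x,y)$ in $\cF_b\times\cF_c$ with a map $y\to f_!x$, and:
\begin{equation}\label{eq: maps}
\Gamma(f)\big((x,y),(x',y')\big)\simeq \cF_b(x,x')\times_{\cF_c(y,f_!x')}\cF_c(y,y').
\end{equation}
The Cartesian sections form the image of the fully faithful functor $\cF_b\to\Gamma(f)$ given by $x\mapsto(x,f_!x)$. Since $\Gamma$ takes colimits of $\infty$-categories to limits, coalgebras are assembled in three steps:
\begin{equation}\label{eq: steps}
\begin{aligned}
\Gamma(\Delta^n)&\simeq\Gamma(\Delta^{\{0,1\}})\times_{\Gamma(\Delta^{\{1\}})}\cdots\times_{\Gamma(\Delta^{\{n-1\}})}\Gamma(\Delta^{\{n-1,n\}}),\\
\Gamma(\cB)&\simeq\lim_{\Delta^n\to\cB}\,\Gamma(\Delta^n),\\
\coalg(\cF)&\simeq\Gamma(\cB)\times_{\prod_{f\in E}\Gamma(f)}\textstyle\prod_{(f:b\to c)\in E}\cF_b.
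\end{aligned}
\end{equation}

\begin{rem}\label{rem: criterion}
We use the following standard criterion. Let $\cD$ be cocomplete and locally small. Let $\cG$ be an essentially small full subcategory of $\kappa$-compact objects, closed under $\kappa$-small colimits and retracts. If $\cG$ detects equivalences, then $\cD$ is $\kappa$-compactly generated and $\cG$ contains all its $\kappa$-compact objects. Indeed, $\mathsf{Ind}_\kappa(\cG)\to\cD$ is then fully faithful with a conservative right adjoint.
\end{rem}

The next lemma is known. We include a proof, as it is the one step that uses uncountability in an essential way.

\begin{lem}[{\cite[5.5.5]{stefanich}}]\label{lem: limits}
Let $\kappa$ be an uncountable regular cardinal. Let $\cD$ be the limit of a $\kappa$-small diagram of $\kappa$-compactly generated $\infty$-categories, along functors preserving colimits and $\kappa$-compact objects. Then $\cD$ is $\kappa$-compactly generated, its colimits are computed componentwise, and an object is $\kappa$-compact if and only if its components are.
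\end{lem}

\begin{proof}
It suffices to treat $\kappa$-small products and pullbacks. Colimits are componentwise by \cite[5.5.3.13]{htt}. Let $\cG$ consist of the objects with $\kappa$-compact components. They are $\kappa$-compact, since $\kappa$-small limits of spaces commute with $\kappa$-filtered colimits. We must show that they detect equivalences. This is clear for products, so let $\cD$ be the pullback of $F_1:\cD_1\to\cD_0$ and $F_2:\cD_2\to\cD_0$.

We claim that, for $x$ in $\cD$, any map $a_0\to x_1$ from a $\kappa$-compact object factors through the first component of a map $g\to x$ with $g$ in $\cG$. Let $J_i$ be the $\kappa$-filtered $\infty$-category of $\kappa$-compact objects over $x_i$. For $z$ in $J_0$ and $i=1,2$, the space $\colim_{a\in J_i}J_0(z,F_ia)$ is contractible, because $\colim_a F_ia\simeq x_0$. Hence we can choose inductively sequences $a_0\to a_1\to\cdots$ in $J_1$ and $b_0\to b_1\to\cdots$ in $J_2$, and maps in $J_0$:
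\[
F_1a_0\to F_2b_0\to F_1a_1\to F_2b_1\to\cdots,
\]
whose consecutive composites are the images of the transition maps. The pair $(\colim_n a_n,\colim_n b_n)$ defines an object of $\cD$ over $x$. It lies in $\cG$ as $\kappa$ is uncountable, which proves the claim.

Suppose $\cD(g,\varphi)$ is an equivalence for all $g$ in $\cG$. Then $\varphi$ has the right lifting property against all maps in $\cG$. Apply the claim to the pullback of the $\Fun(\Delta^1,\cD_i)$, which are $\kappa$-compactly generated by the arrows between $\kappa$-compact objects \cite[5.3.5.15]{htt}. It shows that $\varphi_1$ has the right lifting property against all such arrows. Using $S^{n-1}\otimes a\to a$ for $n\geq0$, we see that $\cD_1(a,\varphi_1)$ is an equivalence for each $\kappa$-compact $a$. So $\varphi_1$ is an equivalence, and by symmetry so is $\varphi_2$.
\end{proof}

\begin{prop}\label{prop: coalg}
Let $\kappa$ be an uncountable regular cardinal such that $\cB$ is essentially $\kappa$-small. Suppose each $\cF_b$ is $\kappa$-compactly generated and each $f_!$ preserves $\kappa$-filtered colimits. Suppose $f_!$ preserves colimits and $\kappa$-compact objects when $f$ is marked. Then $\coalg(\cF)$ is $\kappa$-compactly generated, its colimits are computed objectwise, and $C$ is $\kappa$-compact if and only if every $C_b$ is.
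\end{prop}

\begin{proof}
We may take $\cB$ to be a $\kappa$-small simplicial set, so that the limits in (\ref{eq: steps}) are $\kappa$-small. By applying Lemma \ref{lem: limits} to each of them in turn, we reduce to proving the conclusion for $\Gamma(f)$.

Colimits in $\Gamma(f)$ are objectwise. Let $\cG$ consist of the pairs of $\kappa$-compact objects. These are $\kappa$-compact by (\ref{eq: maps}). Suppose $(x',y')\to(x'',y'')$ induces equivalences on spaces of maps from $\cG$. Testing on the pairs $(x,\emptyset)$ gives $x'\simeq x''$. Let $y$ be $\kappa$-compact and $u:y\to f_!x'$ be any map. It factors through $f_!x$ for some $v:x\to x'$ with $x$ $\kappa$-compact, which gives an object $(x,y)$ of $\cG$. The fiber of (\ref{eq: maps}) over $v$ is the fiber of $\cF_c(y,y')$ over $u$. Thus $\cF_c(y,y')\to\cF_c(y,y'')$ is an equivalence on every fiber over $\cF_c(y,f_!x')$, and $y'\simeq y''$. Remark \ref{rem: criterion} now applies.
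\end{proof}

\begin{prop}\label{prop: alg}
Suppose each $\cF_b$ is presentable and each $f_!$ is accessible. Suppose $f_!$ preserves limits when $f$ is marked. Then $\alg(\cF)$ is presentable and its limits are computed objectwise. So are its $\kappa$-filtered colimits, if every $f_!$ preserves them.
\end{prop}

\begin{proof}
Apply (\ref{eq: steps}) to $\cF\op$ and take opposites. The building block is now the $\infty$-category of pairs $(x,y)$ with a map $f_!x\to y$. It is accessible by \cite[5.4.6.6]{htt}, with objectwise limits and $\kappa$-filtered colimits. It is cocomplete: its projection to $\cF_b$ is a coCartesian fibration with cocomplete fibers $(\cF_c)_{f_!x/}$ and colimit preserving transport. Each step of (\ref{eq: steps}) is therefore a limit of presentable $\infty$-categories along functors preserving limits and $\kappa$-filtered colimits. We conclude by \cite[5.5.3.18]{htt}.
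\end{proof}

We can now prove the conjecture of \cite[2.10]{peroux}. Tensor products are not assumed to preserve $\kappa$-compact objects.

\begin{cor}\label{cor: conjecture}
Let $\kappa$ be an uncountable regular cardinal and $\cO^\otimes$ an essentially $\kappa$-small $\infty$-operad. Let $\cC$ be presentably $\cO$-monoidal, with $\kappa$-compactly generated fibers. Then $\coalg_\cO(\cC)$ is $\kappa$-compactly generated, and a coalgebra is $\kappa$-compact if and only if its underlying object at each color is.
\end{cor}

\begin{proof}
The operations of $\cC$ preserve filtered colimits in each variable, hence jointly. Inert morphisms induce projections of finite products. So Proposition \ref{prop: coalg} applies to Example \ref{ex: operad}.
\end{proof}

\begin{rem}
The bound on $\cO$ cannot be omitted. Let $\cO$ have one color and only unary operations, forming a group of cardinality at least $\kappa$. Coalgebras in spaces are spaces with an action of this group. The free orbit is compact, but its underlying space is not $\kappa$-compact.
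\end{rem}

We turn to the case $\kappa=\aleph_0$. Until the end of the section, $\cC$ is stable and presentably symmetric monoidal, with unit $\I$. A space $Y$ determines an $\E_\infty$-coalgebra $\I[Y]=\colim_Y\I$. Put:
\[
G(Y)=\coalg_{\E_\infty}(\cC)(\I,\I[Y]).
\]
There is a natural map $Y\to G(Y)$, and $G(*)\simeq *$ because $\I$ is the terminal coalgebra. Let $X_m$ be a wedge of $m$ circles $s_1,\dots,s_m$, and let $w_m=[\cdots[[s_1,s_2],s_3],\dots,s_m]$ be the iterated commutator in $\pi_1X_m$. Let $X=\bigvee_{m\geq1}X_m$.

The next lemma forms the infinite product of the $w_m$. The idea that polynomial functors kill long commutators comes from Goodwillie calculus, see \cite{BD} and \cite{CS}.

\begin{lem}\label{lem: product}
There is an element $w$ of $\pi_1G(X)$ whose projection to $\pi_1G(X_m)$ is the image of $w_m$, for every $m$.
\end{lem}

\begin{proof}
Restrict the sections $\I$ and $\I[Y]$ to the full subcategory of $\mathsf{Fin}_*$ on $\langle0\rangle,\dots,\langle r\rangle$, and let $G'_r(Y)$ be the space of maps between these restrictions. For pointed $Y$, let $G_r(Y)$ be the fiber of $G'_r(Y)\to G'_r(*)$. Then $G\simeq\lim_rG_r$. By (\ref{eq: maps}) and (\ref{eq: steps}), $G'_r$ is an iterated limit of functors $Y\mapsto\cC(\I,\I[Y]^{\otimes q})$ with $q\leq r$.

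For $J\subseteq\{1,\dots,m\}$, let $X_m/J$ be obtained by collapsing the circles in $J$. As cubes in $J$, we have $\I[X_m/J]\simeq\I\oplus\bigoplus_{i\notin J}\Sigma\I$. For $q<m$, the $q$-th tensor power is a finite sum of cubes, each constant in some direction, and so is Cartesian. Hence the cube $G_{m-1}(X_m/J)$ has contractible total fiber. On the other hand, the spaces $\Omega(X_m/J)$ are discrete, and their total fiber is the set of words killed by each of the $m$ collapses. It contains $w_m$. Thus $w_m$ vanishes in $\pi_1G_{m-1}(X_m)$.

Let $T^m$ be the tower of pointed spaces equal to $S^1$ at the levels $r\geq m$, with identity maps between them, and to a point below. A map from $T^m$ to a tower $Z_\bullet$ is a loop in $\lim_rZ_r$ with a nullhomotopy in $Z_{m-1}$. So $w_m$ gives a map $T^m\to G_\bullet(X_m)$. Together these give a map:
\[
T=\textstyle\bigvee_mT^m\longrightarrow G_\bullet(X).
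\]
It commutes up to homotopy with the projections to $T^m$ and $G_\bullet(X_m)$. This is checked on each wedge summand, using $G_\bullet(*)\simeq *$. Now $T_r$ is a wedge of circles $t_1,\dots,t_r$. By the Milnor sequence, the compatible words $t_1\cdots t_r$ lift to an element of $\pi_1\lim_rT_r$. It projects to the generator of each $\pi_1\lim_rT^m_r$. Take $w$ to be its image.
\end{proof}

We detect the commutators in the classical way, by unitriangular matrices.

\begin{lem}\label{lem: detect}
Let $B$ be an $\E_1$-algebra in $\cC$ and let $R=\lim_{X_m}\I$. If $w_m$ is killed by the composite:
\[
X_m\longrightarrow\alg_{\E_1}(\cC)(R,\I)\longrightarrow\alg_{\E_1}(\cC)(R,B),
\]
then $B\simeq0$.
\end{lem}

\begin{proof}
Base change along the evaluations $R\to\I$ defines an exact functor $\Phi:\mathsf{LMod}_R(\cC)\to\Fun(X_m,\cC)$. It sends $R$ to the constant local system $\I$, and induces an equivalence between their endomorphism spectra. It is therefore fully faithful on the stable subcategory generated by $R$, and its image contains every iterated extension of copies of $\I$.

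Let $L$ be the local system with fiber $\I^{\oplus(m+1)}$ and monodromy the elementary matrix $1+e_{i,i+1}$ along $s_i$. As $X_m$ is a wedge of circles, the inclusion of the first summand extends to a map from the constant system $\I$. Its cofiber again has unitriangular monodromy. By induction $L$ is an iterated extension of copies of $\I$, so $L\simeq\Phi(N)$ for some $N$.

It follows that $B\otimes L$ is pulled back from the local system $B\otimes_RN$ on $\alg_{\E_1}(\cC)(R,B)$. Its monodromy along $w_m$ is thus homotopic to the identity. But this monodromy is $1\pm e_{1,m+1}$, so the identity of $B$ is null.
\end{proof}

\begin{thm}\label{thm: no compact}
Let $\cC$ be a stable presentably symmetric monoidal $\infty$-category and let $1\leq n\leq\infty$. Every compact object of $\coalg_{\E_n}(\cC)$ is zero.
\end{thm}

\begin{proof}
Let $C$ be compact. The functor $H(Y)=\coalg_{\E_n}(\cC)(C,\I[Y])$ preserves filtered colimits, and $H(*)\simeq *$. The counit $\varepsilon:C\to\I$ induces a map $G\to H$. The image in $\pi_1H(X)$ of the element $w$ of Lemma \ref{lem: product} comes from $X_1\vee\dots\vee X_{m-1}$ for some $m$. Projecting to $X_m$, we find that $w_m$ vanishes in $\pi_1H(X_m)$.

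The linear dual $[-,\I]$ is lax monoidal, so it takes $\E_1$-coalgebras to $\E_1$-algebras. It takes colimits to limits, so it sends $\I[X_m]$ to $R$. The map of Lemma \ref{lem: detect} for $B=[C,\I]$ therefore factors through $H(X_m)$. Hence $[C,\I]\simeq0$ and $\varepsilon$ is null. The identity of $C$ factors through $\varepsilon\otimes C$, so $C\simeq0$.
\end{proof}

In particular, for spectra or for modules over a nonzero $\E_\infty$-ring, $\aleph_1$ is the least $\kappa$ such that $\E_n$-coalgebras are $\kappa$-compactly generated.

\section{The Measuring Coalgebra of a Diagram}

We now let the coalgebras of one diagram act on the algebras of another, and deduce the enrichment in Theorem \ref{thm: main}.

Let $\cK$ be a presentably monoidal $\infty$-category. A \emph{presentable $\cK$-module} is a presentable $\infty$-category with a left action of $\cK$ that preserves colimits in each variable. Such a module is enriched, tensored and cotensored over $\cK$ by \cite[4.2.1.33]{HA}; see also \cite[Section 7.4]{GH}. We write $[v,-]$ for the right adjoint of $v\otimes-$.

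Let $\lmod$ be the $\infty$-category of pairs $(\cV,\cM)$ of a monoidal $\infty$-category and an $\infty$-category left tensored over it. Its morphisms are all maps of $\infty$-operads over the operad $\mathcal{LM}^\otimes$ of \cite[4.2.1.7]{HA}. They consist of a lax monoidal functor $F:\cV\to\cV'$ and a functor $F:\cM\to\cM'$ with coherent maps $Fv\otimes Fm\to F(v\otimes m)$. By adjunction these give maps $F[v,m]\to[Fv,Fm]$.

\begin{defi}\label{defi: sweedler}
A \emph{Sweedler diagram} is a functor $(\cV,\cM):\cB\to\lmod$ with the following properties.
\begin{enumerate}
\item Each $\cV_b$ is presentably monoidal and $\cM_b$ is a presentable $\cV_b$-module.
\item For each $f:b\to c$, both functors $f_!$ are accessible.
\item If $f$ is marked, then $f_!:\cV_b\to\cV_c$ is strong monoidal and preserves colimits, $f_!:\cM_b\to\cM_c$ preserves limits, and the maps $f_![v,m]\to[f_!v,f_!m]$ are equivalences.
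\end{enumerate}
\end{defi}

\subsection{The Sweedler cotensor}
For an $\infty$-category $S$, let $\mathsf{Cart}^{\mathsf{opl}}(S)$ and $\mathsf{Cocart}^{\mathsf{lax}}(S)$ be the \emph{full} subcategories of $\Cat_{/S}$ on the Cartesian and the coCartesian fibrations. A \emph{fibered action} over $S$ is a monoid $V$ together with a left or right $V$-module $M$ in $\mathsf{Cart}^{\mathsf{opl}}(S)$, with respect to the product $\times_S$. Its operations need not preserve Cartesian morphisms. The action is \emph{closed} if every object of $V_s$ acts on $M_s$ by a left adjoint, for all $s$.

\begin{lem}\label{lem: straighten}
Functors $(\cV,\cM):S\op\to\lmod$ correspond to fibered left actions over $S$, with underlying fibrations $\int\cV$ and $\int\cM$.
\end{lem}

\begin{proof}
By \cite[Section 2.3]{HHLN}, functors $F:S\op\to\mathsf{Cocart}^{\mathsf{lax}}(T)$ correspond to functors $F':T\to\mathsf{Cart}^{\mathsf{opl}}(S)$: both unstraighten to the curved orthofibrations over $S\times T$. For $f$ in $S\op$ and $\alpha$ in $T$, there is a comparison $\alpha_!f_!\to f_!\alpha_!$. It is invertible if and only if $F(f)$ preserves coCartesian lifts of $\alpha$, and also if and only if $F'(\alpha)$ preserves Cartesian lifts of $f$.

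Take $T=\mathcal{LM}^\otimes$. A Segal map of $F'$ is an equivalence precisely when it is a fiberwise equivalence and preserves Cartesian morphisms. The first condition, for all Segal maps, says that each $F(s)$ is an $\infty$-operad. The second says that each $F(f)$ preserves inert morphisms.
\end{proof}

For a Cartesian fibration $M=\int\cM$, write $M^\diamond=\int\cM\op$.

\begin{lem}\label{lem: opposite}
A closed fibered left action of $V$ on $M$ induces a closed fibered right action of $V$ on $M^\diamond$, in which $v$ acts by the opposite of its right adjoint. The adjunctions are natural in $v$, and the comparisons of the two actions with Cartesian transport are mates of each other. The same holds with left and right exchanged.
\end{lem}

\begin{proof}
Let $\mathsf{Cart}^L(T)\subseteq\mathsf{Cart}^{\mathsf{opl}}(T)$ be the subcategory of fiberwise left adjoints. By \cite[Theorem B]{HHLN}, taking adjoints identifies $\mathsf{Cart}^L(T)\op$ with the subcategory of fiberwise right adjoints in $\mathsf{Cocart}^{\mathsf{lax}}(T\op)$, naturally with respect to pullback in $T$. Passing to opposite total $\infty$-categories, we get a natural equivalence:
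\begin{equation}\label{eq: mates}
(-)^\diamond:\mathsf{Cart}^L(T)\op\simeq\mathsf{Cart}^L(T).
\end{equation}

Consider presheaves on $\Cat_{/S}$, in a larger universe. The endomorphism monoid of the presheaf represented by $M$ is $T\mapsto\Map_{/T}(M_T,M_T)$, where $M_T=T\times_SM$. By the Yoneda lemma and \cite[4.7.1.41]{HA}, a left action of $V$ on $M$ is the same as a map of presheaves of monoids:
\[
\Map_{/S}(T,V)\longrightarrow\Map_{/T}(M_T,M_T).
\]
The action is closed exactly when this map lands in the endomorphisms of $M_T$ in $\mathsf{Cart}^L(T)$. By (\ref{eq: mates}), these form the reverse of the monoid of endomorphisms of $M^\diamond_T$ in $\mathsf{Cart}^L(T)$, naturally in $T$. This gives the right action, and the argument is symmetric.

The remaining assertions are properties of (\ref{eq: mates}) established in \cite[Section 3]{HHLN}: over each arrow of $T$ it forms the mate, and the adjunction equivalences of mapping spaces are natural over $T$. We apply them with $T=V$.
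\end{proof}

\begin{prop}\label{prop: cotensor}
Let $(\cV,\cM)$ be a Sweedler diagram. Then $\coalg(\cV)$ is presentably monoidal and acts on the right of $\alg(\cM)\op$, by a functor $(A,C)\mapsto[C,A]$. We have $(C\otimes D)_b\simeq C_b\otimes D_b$ and $[C,A]_b\simeq[C_b,A_b]$.
\end{prop}

\begin{proof}
Lemmas \ref{lem: straighten} and \ref{lem: opposite} give a fibered right action of $\int\cV$ on $\int\cM\op$. Taking sections preserves products, so the sections of $\int\cV$ form a monoidal $\infty$-category acting on the sections of $\int\cM\op$. Along $f:b\to c$, the structure maps of the unit, of $C\otimes D$ and of $[C,A]$ are:
\begin{gather*}
\I\to f_!\I,\qquad C_c\otimes D_c\to f_!C_b\otimes f_!D_b\to f_!(C_b\otimes D_b),\\
f_![C_b,A_b]\to[f_!C_b,f_!A_b]\to[C_c,A_c].
\end{gather*}
If $C$ and $D$ are coalgebras, $A$ is an algebra and $f$ is marked, these are equivalences by condition (3). So the structure restricts to $\coalg(\cV)$ and $\alg(\cM)\op$.

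The hypotheses of Proposition \ref{prop: coalg} hold for $\cV$ once $\kappa$ is large enough: a marked $f_!$ preserves $\kappa$-compact objects as soon as its right adjoint preserves $\kappa$-filtered colimits. Thus $\coalg(\cV)$ is presentable. Its colimits are objectwise, so the tensor product preserves them in each variable.
\end{proof}

Following \cite{peroux}, we call $[C,A]$ the \emph{Sweedler cotensor}.

\subsection{The Sweedler tensor and hom}
The other two operations are adjoints of the cotensor. We isolate the argument, as it is used twice.

\begin{lem}\label{lem: recognition}
Let $\cK$ be presentably monoidal and $\cA$ be presentable. Suppose $\cK$ acts on the right of $\cA\op$ by $(B,C)\mapsto[C,B]$. Suppose each $[C,-]:\cA\to\cA$ is accessible and preserves limits, and each $[-,B]$ sends colimits in $\cK$ to limits in $\cA$. Then $\cA$ is a presentable $\cK$-module with cotensor $[-,-]$.
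\end{lem}

\begin{proof}
By the adjoint functor theorem \cite[5.5.2.9]{htt}, $[C,-]$ has a left adjoint $C\sweedler-$. The action on $\cA\op$ is therefore closed. Lemma \ref{lem: opposite}, over a point, makes $\sweedler$ a left action on $\cA$ with a natural equivalence $\cA(C\sweedler A,B)\simeq\cA(A,[C,B])$. The right side sends colimits in $A$, and colimits in $C$, to limits. So $\sweedler$ preserves colimits in each variable.
\end{proof}

\begin{defi}
In this situation, $\sweedler$ is the \emph{Sweedler tensor}, and the right adjoint $\{A,-\}$ of $-\sweedler A$ is the \emph{Sweedler hom}. A \emph{measuring} of $A$ to $B$ by $C$ is a point of the space:
\[
\cK(C,\{A,B\})\simeq\cA(C\sweedler A,B)\simeq\cA(A,[C,B]).
\]
\end{defi}

\subsection{The enrichment in coalgebras}
Without a symmetry, $\coalg(\cV)$ has two internal homs. We write $\mathsf{hom}^\ell(C,-)$ for the right adjoint of $C\otimes-$, and $\mathsf{hom}^r(C,-)$ for that of $-\otimes C$.

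\begin{thm}\label{thm: main}
Let $\cB$ be an essentially small $\infty$-category with a set of marked morphisms. Let $(\cV,\cM)$ be a Sweedler diagram on $\cB$. Then $\alg(\cM)$ is a presentable module over the presentably monoidal $\infty$-category $\coalg(\cV)$. In particular it is enriched, tensored and cotensored, by the Sweedler hom, tensor and cotensor. There are natural equivalences of coalgebras:
\[
\{A,[C,B]\}\simeq\mathsf{hom}^\ell(C,\{A,B\}),\qquad\{C\sweedler A,B\}\simeq\mathsf{hom}^r(C,\{A,B\}).
\]
\end{thm}

\begin{proof}
We check that Lemma \ref{lem: recognition} applies to the action of Proposition \ref{prop: cotensor}. By Proposition \ref{prop: alg}, $\alg(\cM)$ is presentable with objectwise limits. Colimits of coalgebras and cotensors are objectwise too. So $[C,-]$ preserves limits and $[-,B]$ sends colimits to limits. Given $C$, choose $\kappa$ such that all the $f_!$ and all the $[C_b,-]$ preserve $\kappa$-filtered colimits. These colimits are then objectwise in $\alg(\cM)$, and $[C,-]$ preserves them.

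For the last statement, both sides of the first equivalence represent the space of measurings of $A$ to $B$ by $C\otimes D$, as a functor of $D$. Both sides of the second represent the space of measurings by $D\otimes C$.
\end{proof}

\begin{cor}\label{cor: operads}
Let $\cO$ be an essentially small $\infty$-operad. Let $(\cV,\cM)$ be an $\cO$-monoid in $\lmod$ satisfying conditions (1) and (2) of Definition \ref{defi: sweedler}. Then $\alg_\cO(\cM)$ is enriched, tensored and cotensored over $\coalg_\cO(\cV)$.
\end{cor}

\begin{proof}
Inert morphisms induce projections of products, so condition (3) holds.
\end{proof}

\begin{ex}
Let $\cV=\cM=\cC$ be an $\cO$-algebra in presentably monoidal $\infty$-categories. When $\cC$ is presentably symmetric monoidal, the two internal homs agree and we recover \cite[3.19]{peroux}. By additivity \cite[5.1.2.2]{HA}, we may also take $\cC$ to be presentably $\E_{n+1}$-monoidal, such as the left modules over an $\E_{n+2}$-ring. Then $\alg_{\E_n}(\cC)$ is enriched, tensored and cotensored over $\coalg_{\E_n}(\cC)$. The lax $\E_n$-monoidal structure on the internal hom of $\cC$, which underlies this cotensor, is due to \cite{HHLN}.
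\end{ex}

\begin{ex}
A duoidal $\infty$-category \cite{torii} has a monoidal structure $\otimes$ and a second one $\star$, whose operations are lax monoidal for the first. Suppose it is presentably monoidal for $\otimes$ and that $\star$ is accessible. Corollary \ref{cor: operads} for $\cO=\E_1$ enriches $\star$-algebras over $\star$-coalgebras, with tensors and cotensors. For ordinary categories, compare \cite[Theorem 20]{LV}.
\end{ex}

\begin{ex}
Let $F$ be an accessible lax monoidal endofunctor of a presentably monoidal $\infty$-category. It defines a Sweedler diagram on the free category on one loop, with nothing marked. So the algebras $FA\to A$ are enriched, tensored and cotensored over the coalgebras $C\to FC$. The symmetric case for ordinary categories is in \cite{NP,MNP}. For the product $\prod_p(-)^{tC_p}$ of Tate constructions on spectra with circle action, the base of enrichment is the $\infty$-category of cyclotomic spectra of \cite{NS}.
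\end{ex}

\begin{ex}
Let $\cD_\bullet$ be a Segal object in monoidal $\infty$-categories and lax monoidal functors, with $\cD_0$ and $\cD_1$ presentably monoidal. Suppose the identity and composition functors are accessible. Suppose source and target are strong monoidal and preserve limits, colimits and $[-,-]$. These constructions are then componentwise in $\cD_n\simeq\cD_1\times_{\cD_0}\cdots\times_{\cD_0}\cD_1$. So $\cD_\bullet$ is a Sweedler diagram on $\Delta\op$, with the interval inclusions marked. Thus monads in the double $\infty$-category $\cD_\bullet$ are enriched, tensored and cotensored over comonads. In contrast with the main theorem of \cite{AV}, we ask for no braiding, and the interchange of tensor product and composition need not be invertible.
\end{ex}

The next result replaces the description of $\{A,B\}$ by finite dimensional coalgebras.

\begin{cor}
Let $(\cV,\cM)$ be a Sweedler diagram such that $\cV$ satisfies the hypotheses of Proposition \ref{prop: coalg} for $\kappa$. Then $\{A,B\}$ is the $\kappa$-filtered colimit of the objectwise $\kappa$-compact coalgebras equipped with a measuring of $A$ to $B$.
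\end{cor}

\begin{proof}
These are exactly the $\kappa$-compact coalgebras over $\{A,B\}$.
\end{proof}

Morphisms of $\lmod$ between presentable modules play the role of enriched functors. The construction is natural for them, and so it respects tensor products of algebras.

\begin{prop}\label{prop: natural}
Let $\cT$ be a small $\infty$-category. Let $\cB\times\cT\to\lmod$ restrict to a Sweedler diagram $(\cV^t,\cM^t)$ for each $t$ in $\cT$. Then the modules of Theorem \ref{thm: main} form a functor $\cT\to\lmod$. Its transition functors, and their comparison maps for tensor products of coalgebras and for cotensors, are computed objectwise.
\end{prop}

\begin{proof}
Lemmas \ref{lem: straighten} and \ref{lem: opposite} give a fibered right action over $\cB\op\times\cT\op$. Take sections in the direction of $\cB\op$. This preserves products, and yields Cartesian fibrations over $\cT\op$ with objectwise transport, by \cite[3.1.2.1]{htt}. The transport commutes with every $f_!$, so it preserves algebras and coalgebras. We get a fibered right action over $\cT\op$, whose fibers are the actions of $\coalg(\cV^t)$ on $\alg(\cM^t)\op$. It is closed by Theorem \ref{thm: main}. Now apply Lemma \ref{lem: opposite} and then Lemma \ref{lem: straighten}.
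\end{proof}

\begin{cor}\label{cor: monoidal}
If $\cC$ is presentably symmetric monoidal and $\cO$ is essentially small, then $(\coalg_\cO(\cC),\alg_\cO(\cC))$ is a commutative monoid in $\lmod$. If $\cC$ is presentably $\E_{n+k+1}$-monoidal, then $(\coalg_{\E_n}(\cC),\alg_{\E_n}(\cC))$ is an $\E_k$-monoid in $\lmod$. In the first case, and in the second for $k\geq1$, we obtain coherent maps:
\[
\{A,B\}\otimes\{A',B'\}\longrightarrow\{A\otimes A',B\otimes B'\}.
\]
\end{cor}

\begin{proof}
Set $k=\infty$ in the first case and $\cO=\E_n$ in the second. Then $(\cC,\cC)$ is an $\E_k$-monoid in $\cO$-monoids in $\lmod$. Apply Proposition \ref{prop: natural} with $\cT=\E_k^\otimes$. The resulting Segal maps are equivalences on underlying $\infty$-categories. They are strong monoidal and commute with cotensors, since this holds objectwise. Passing to left adjoints, they commute with Sweedler tensors. So they are equivalences in $\lmod$.
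\end{proof}

\subsection{The relative enrichment}
To reach enriched operads, we hold part of the structure fixed. Let $\cC$ be presentably symmetric monoidal and $\cO$ be essentially small. Let $\cO_0$ be a full suboperad that contains the inputs of every operation whose output it contains. Call the remaining colors \emph{outer}. Write $\cA\to\cA_0$ and $\cK\to\cK_0$ for the restriction functors from $\cO$ to $\cO_0$, on algebras and on coalgebras in $\cC$. Their fibers over $P$ and $H$ are denoted $\cA_P$ and $\cK_H$.

\begin{lem}\label{lem: fibration}
The functors $\cA\op\to\cA_0\op$ and $\cK\to\cK_0$ are coCartesian fibrations. In both, a morphism is coCartesian if and only if it is invertible at all outer colors. The fibers $\cA_P$ and $\cK_H$ are presentable. Evaluation at an outer color is accessible and preserves limits on $\cA_P$, and preserves colimits on $\cK_H$.
\end{lem}

\begin{proof}
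For $x$ in $\cO^\otimes$, the inert morphism discarding the outer colors is initial among maps from $x$ to $\cO_0^\otimes$. An inert morphism of $\cC^\otimes$ that discards only terminal objects is Cartesian over $\mathsf{Fin}_*$. Hence $P$ in $\cA_0$ has a right Kan extension $RP$ relative to $\mathsf{Fin}_*$, which is the $\cO$-algebra extending $P$ by the terminal object at each outer color. By \cite[4.3.2.17]{htt}, $R$ is a fully faithful right adjoint of the restriction $\rho:\cA\to\cA_0$.

As $\rho$ preserves pullbacks, a map $P\to\rho A$ has the Cartesian lift $A\times_{R\rho A}RP\to A$. This lift is invertible at outer colors. Any other lift with that property differs from it by a map invertible at all colors, and so is Cartesian. Next, $\cA_P$ is the fiber of $\cA_{/RP}\to(\cA_0)_{/P}$ over the terminal object. This functor is accessible and preserves limits, and so does evaluation $\cA_{/RP}\to\cC_{/*}\simeq\cC$ at an outer color. The claims on $\cA_P$ follow from \cite[5.5.3.18]{htt}.

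The same construction in $\cC\op$ treats $\cK\to\cK_0$. It exhibits $\cK_H$ as a pullback of presentable $\infty$-categories along colimit preserving functors, and we use \cite[5.5.3.13]{htt} instead.
\end{proof}

Let $H$ be an associative algebra in $\cK_0$. An \emph{action} of $H$ on $P$ is a right $H$-module structure on $P$ in $\cA_0\op$, that is, a coherently associative and unital measuring $P\to[H,P]$. The unit $\I$ acts on every $P$. So does the endomorphism object $\{P,P\}$, by \cite[4.7.1.40]{HA}.

\begin{thm}\label{thm: relative}
Suppose $H$ acts on $P$. Then $\cK_H$ is presentably monoidal and $\cA_P$ is a presentable $\cK_H$-module. At outer colors, the tensor product of coalgebras and the cotensor are those of $\cC$.
\end{thm}

\begin{proof}
The action of Proposition \ref{prop: cotensor} is obtained by taking sections, so restriction is a strong morphism of right actions $(\cK,\cA\op)\to(\cK_0,\cA_0\op)$. View it as a map $q$ of coCartesian fibrations over the operad $\mathcal{RM}^\otimes$ of right modules. By Lemma \ref{lem: fibration} it is a coCartesian fibration on each fiber. By \cite[2.4.2.11]{htt}, $q$ is locally coCartesian, and a locally coCartesian lift is a coCartesian morphism over $\mathcal{RM}^\otimes$ followed by a fiberwise one. Tensor products and cotensors preserve the maps that are invertible at outer colors. So these lifts are closed under composition, and $q$ is a coCartesian fibration by \cite[2.4.2.8]{htt}.

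Pull $q$ back along the section defined by $(H,P)$. We obtain a right action of $\cK_H$ on $\cA_P\op$. Its operations are the previous ones followed by a coCartesian transport, which changes nothing at outer colors. The evaluations at outer colors are jointly conservative on $\cA_P$ and on $\cK_H$. By Lemma \ref{lem: fibration}, the hypotheses of Lemma \ref{lem: recognition} can therefore be checked in $\cC$, where they hold.
\end{proof}

Now let $\cO$ be the colored operad in sets that governs pairs of a symmetric operad and an algebra over it. Let $\cO_0$ be the part that governs the operad, so that there is a single outer color. An object $P$ of $\cA_0$ is a one-colored $\infty$-operad enriched in $\cC$, see \cite{CH}. We take $\cA_P$ as the definition of the $\infty$-category $\alg_P(\cC)$ of $P$-algebras. An algebra $H$ in $\cK_0$ is a \emph{Hopf cooperad}. We write $\coalg_H(\cC)$ for $\cK_H$; its objects carry coherent maps $C\to H(n)\otimes C^{\otimes n}$.

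\begin{cor}\label{cor: enriched operads}
Let $\cC$ be presentably symmetric monoidal and let $P$ be any one-colored $\infty$-operad enriched in $\cC$. Then $\alg_P(\cC)$ is enriched, tensored and cotensored over $\coalg_H(\cC)$ for every Hopf cooperad $H$ acting on $P$, in particular for $H=\{P,P\}$. It is also enriched, tensored and cotensored over $\coalg_{\E_\infty}(\cC)$. In each case the cotensor lifts the internal hom of $\cC$.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm: relative}. For the second, restriction along $\cO\to\E_\infty$ is a monoidal functor $F:\coalg_{\E_\infty}(\cC)\to\cK$. The unit of its source is terminal, so the composite to $\cK_0$ has a monoidal transformation to the constant functor at $\I$. Lift it to a $q$-coCartesian transformation $F\to F'$. By cancellation of coCartesian morphisms, $F'$ is a monoidal functor to $\cK_\I$. It does not change underlying objects, so it preserves colimits. Restrict the action of $\cK_\I$ on $\cA_P$ along $F'$.
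\end{proof}

For ordinary categories, the idea of governing the enrichment by a Hopf structure on operads is in \cite{LG}. That work uses a Hopf operad coacting on $P$. The two formulations are linear duals when the Hopf operad is dualizable in each arity. We do not treat coactions of general Hopf operads.

\end{document}
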